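# The large-mass limit of source solutions of the heat equation with absorption: an exact criterion, and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u_k$ solve $\partial_tu-\Delta u+f(u)=0$ with initial datum $k\delta_0$. We determine $\lim_{k\to\infty}u_k$ for every continuous nondecreasing absorption satisfying the usual weak singularity condition. The limit is either independent of $x$ or a very singular solution, and the radial equation $\Delta w=f(w)$ in dimension $N+2$ decides which. If $f(s)/s$ is nondecreasing and $f(s)=O(s^q)$ with $q<1+2/N$, the criterion reduces to the Keller–Osserman condition. For convex $f$ in this range satisfying that condition, every nonnegative solution is determined by its initial trace. This answers a question of Nguyen Phuoc and Véron. Convex counterexamples show that the growth bound is sharp for both statements.

## 1. Introduction

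Let $N\ge1$ and $Q=\mathbb R^N\times(0,\infty)$. We study nonnegative solutions of
$$\partial_tu-\Delta u+f(u)=0. \tag{1}$$
Throughout, $f:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, and
$$f(0)=0,\qquad f>0\text{ on }(0,\infty),\qquad \int_1^\infty s^{-2-2/N}f(s)\,ds<\infty. \tag{H}$$
For each $k>0$ there is a unique solution $u_k$ in $Q$ with initial datum $k\delta_0$. The problem is to identify the increasing limit
$$U=\lim_{k\to\infty}u_k .$$

Put $F(s)=\int_0^sf$. The Osgood and Keller–Osserman conditions are
$$\text{(O)}\quad\int_1^\infty\frac{ds}{f(s)}<\infty,\qquad\qquad \text{(KO)}\quad\int_1^\infty\frac{ds}{\sqrt{F(s)}}<\infty .$$
Let $\phi_a$ solve $\phi'=-f(\phi)$, $\phi(0)=a$, and let $\phi_\infty=\lim_{a\to\infty}\phi_a$. This limit is finite for $t>0$ if (O) holds, and identically $+\infty$ otherwise.

A *very singular solution* (VSS) is a solution in $Q$ that vanishes continuously on $(\mathbb R^N\setminus\{0\})\times\{0\}$ and satisfies $\int_{B_r}u(x,t)\,dx\to\infty$ as $t\to0$, for every $r>0$.

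Let $\Sigma\subset\mathbb R^N$ be closed and let $\mu\geq0$ be a Radon measure on $\Sigma^c$. A solution $u$ has *initial trace* $(\Sigma,\mu)$ if, as $t\to0$, we have $\int u(\cdot,t)\psi\to\int\psi\,d\mu$ for all $\psi\in C_c(\Sigma^c)$, and $\int_\Omega u(\cdot,t)\to\infty$ for every open set $\Omega$ meeting $\Sigma$.

### Previously known results

For $f(s)=s^q$ with $1<q<1+2/N$, the limit $U$ is the VSS of Brezis, Peletier and Terman [BPT], as shown by Kamin and Peletier [KP]. Oswald [Os] classified the isolated singularities, and Marcus and Véron [MV1] proved that solutions are determined by their initial trace. Al Sayed and Véron [AV] treated the absorption $t^\alpha u^q$. These results rely on self-similarity.

For general $f$, the best results I know are those of Nguyen Phuoc and Véron [NV1, Theorems 1.2–1.4]. They use three conditions:

- (C1) $f(s)/s$ increases from $0$ to $\infty$.
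- (C2) $f$ is convex.
- (C3) If $\liminf_{s\to\infty}f(s)/(s\ln^\alpha s)=0$ for all $\alpha>2$, then $f(s)=O(s\ln^2s)$.

They prove that $U\equiv\infty$ if (C1) and (C3) hold and (O) fails. They prove that $U=\phi_\infty$ if (C1)–(C3) and (O) hold and (KO) fails. Finally, $U$ is the minimal VSS if (C2) and (KO) hold; convexity is removed from this last statement in [NV2, Theorem 1.2].

When (KO) fails, (C3) forces $f(s)=O(s\ln^2s)$. So even $f(s)\sim s\ln^2s\,\ln\ln s$ is not covered, and [NV2] notes that this regime is understood only for power-like and logarithmic-power-like growth.

Under (C2) and (KO), [NV1, Theorems 1.11, 1.12] shows that every positive solution has an initial trace and that every trace is attained. Uniqueness is left open there (remark at the end of §4.2), even for $f(s)=s\ln^\alpha(1+s)$ with $\alpha>2$ and the trace $(\{0\},0)$.

### New results

Our criterion is the following condition.

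> **(S)** The equation $W''=s^{-2-2/N}f(W)$ has a positive increasing solution on some interval $[s_0,s_1)$, $0<s_0<s_1\le\infty$, on which $W(s)/s$ is unbounded.

With $s=r^{-N}$, this is, up to a dilation, the radial form of $\Delta w=f(w)$ in $\mathbb R^{N+2}$.

**Theorem 1.** *Assume only (H). If (S) holds, then $U$ is the minimal VSS. If (S) fails, then $U(x,t)=\phi_\infty(t)$ in $Q$, and no VSS exists.*

**Theorem 2.** *Assume also that $f(s)/s$ is nondecreasing and that $f(s)=O(s^q)$ as $s\to\infty$ for some $q\in(1,1+2/N)$.*

1. *Conditions (S) and (KO) are equivalent. Thus $U\equiv\infty$ if (O) fails, $U=\phi_\infty<\infty$ if (O) holds and (KO) fails, and $U$ is the minimal VSS if (KO) holds.*
2. *If $f$ is convex and (KO) holds, then two nonnegative solutions in $Q$ with the same initial trace coincide. In particular, the VSS is unique.*

Part 2 applies to $s\ln^\alpha(1+s)$ for every $\alpha>2$, and so settles the question of [NV1] for all traces.

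**Theorem 3.** *Let $\omega(s)>0$ tend to $0$ as $s\to\infty$, arbitrarily slowly. For each of the following cases there is an $f$ satisfying (H), (C1) and (C2) such that $U$ is a VSS and:*

- *(a) (KO) holds, and there is a VSS different from $U$;*
- *(b) (KO) fails and (O) holds;*
- *(c) (KO) and (O) both fail.*

*In (a) and (b) one can take $f(s)\le s^{1+2/N-\omega(s)}$ for all large $s$.*

Thus (C3) cannot simply be deleted from [NV1], and the growth bound in Theorem 2 is sharp for both parts.

The examples satisfy $f(s)=O(s^{1+2/N})$, so by Theorem 2 the same $f$ gives $U=\phi_\infty$ in every dimension below $N$. Hence no test independent of the dimension, such as (O) or (KO), can replace (S).

## 2. Preliminaries

Set $f=0$ on $(-\infty,0)$, and let $E$ be the heat kernel. Solutions, subsolutions and supersolutions are continuous, and satisfy (1) or the corresponding inequality in distributions.

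We use the comparison principle, local compactness of locally bounded families of solutions, and Kato's inequality. In particular, maxima of subsolutions are subsolutions, and minima of supersolutions are supersolutions. In Sections 2–4, the constants $c,C>0$ depend only on $N$.

We need the following known stability result ([MV2, Theorem 1.1]; see also [NV1, Proposition 1.1] and [NV2, Theorems 1.1, 1.7]). If $\psi_j\ge0$ are bounded, have integral $k$, and have supports shrinking to $\{0\}$, then the bounded solutions with data $\psi_j$ converge to $u_k$ locally uniformly in $Q$.

Consequently $u_k$ is radial, nonincreasing in $|x|$, nondecreasing in $k$, and $u_k\le\min(kE,\phi_\infty)$. Extended by zero to $t\leq0$, it is continuous off the origin and satisfies $u_k=kE-E*f(u_k)$, where $*$ is space-time convolution.

Stability also gives the following [NV2, Theorem 1.8]. If $v$ is a solution in $Q$ and $\int_{B_r(\xi)}v(\cdot,t)\to\infty$ as $t\to0$ for all $r>0$, then
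$$v(x,t)\ge U(x-\xi,t). \tag{2}$$
Indeed, choose $t_j\to0$ and $0\leq\psi_j\le v(\xi+\cdot,t_j)\mathbf 1_{B_{1/j}}$ of integral $k$, compare, and let $j$ and then $k$ tend to infinity.

Fix
$$A=\frac{3e^2(4\pi)^{N/2}}{|B_{1/3}|}>3,\qquad y_n=A^n,\qquad a_n=\sqrt{y_n/f(y_n)}\quad(n\in\mathbb Z).$$
Since $f$ is monotone and $F(s)\le sf(s)\le F(2s)$,
$$\text{(KO)}\iff\sum_{n\ge0}a_n<\infty,\qquad \text{(O)}\iff\sum_{n\ge0}a_n^2<\infty. \tag{3}$$
In particular, (KO) implies (O).

**Lemma 1 (spreading).** *Let $u$ be a solution with $u(\cdot,t_0)\ge y>0$ on $\overline B_r$. If $0<d\le3r$ and $Ad^2f(y)\le y$, then*
$$u\ge 2y/A\quad\text{on }\overline B_{r+d}\times[t_0+d^2/2,\ t_0+d^2].$$

*Proof.* With $\tau=t-t_0$, the function $y\,e^{\tau\Delta}\mathbf 1_{B_r}-\tau f(y)$ is at most $y$. It is therefore a subsolution, and lies below $u$.

If $|x|\le r+d$, then $B_r$ contains a ball of radius $d/3$ all of whose points are within $2d$ of $x$. Hence $e^{\tau\Delta}\mathbf 1_{B_r}(x)\ge3/A$ for $d^2/2\le\tau\le d^2$. Also $\tau f(y)\le y/A$. ∎

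## 3. The envelope of a source solution

Fix $k$, write $u=u_k$, and define
$$L(r)=L_k(r)=\sup_{t>0}u(x,t),\qquad |x|=r>0 .$$
The function $L$ is nonincreasing, and $L(r)\le Ckr^{-N}$. It is continuous, because $u$ is uniformly continuous on each set $\{|x|\ge r\}$. The supremum is attained whenever it is positive. Since $u$ is unbounded, $L(0+)=\infty$.

**Lemma 2.**

- *(a) $L(r)\ge\int_r^\infty(\rho-r)f(L(\rho))\,d\rho$.*
- *(b) If $r<r'$ and $L(r')>0$, then $r'-r\le\int_{L(r')}^{L(r)}(2F(s))^{-1/2}ds$.*
- *(c) If $0<d\le3r$ and $0<L(r+d)=L(r)/A$, then $L(r)\le Ad^2f(L(r))$.*

*Proof.* The function $L(|x|)$ is an increasing limit of maxima of finitely many time translates of $u$. It is therefore a stationary subsolution in $\{x\ne0\}$. Since $L'\le0$, this gives $L''\ge f(L)$ in distributions.

Thus $L$ is convex, and $L,L'\to0$ at infinity. Integrating twice gives (a). The function $(L')^2$ is nonincreasing, with derivative at most $2f(L)L'$ almost everywhere. So $(L')^2\ge2F(L)$ almost everywhere, which gives (b).

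If (c) failed, Lemma 1, applied at a time when $L(r)$ is attained, would give $L(r+d)\ge2L(r)/A$. ∎

**Lemma 3.** *There is $\Lambda=\Lambda(N)$ such that, with $\Gamma_r=B_r\times(0,\Lambda r^2)$, we have $u\le AL(r)$ in $Q\setminus\Gamma_r$.*

*Proof.* Only the times $t\ge\Lambda r^2$ need attention. Take $\ell>L(r)$ and put $\ell_n=A^n\ell$. For $n\geq0$ define
$$\rho_n=\max\{\rho:L(\rho)\ge\ell_n\},\qquad t_n=\max\{t:u(0,t)\ge\ell_n\}.$$
Both sequences decrease strictly to $0$, and $\rho_0<r$. Moreover $L(\rho_n)=u(0,t_n)=\ell_n$ and $u(\cdot,t_n)\le\ell_n$. For $n\geq1$ put $d_n=\rho_{n-1}-\rho_n$.

If $d_n\le\rho_n$, comparison with $\phi_{\ell_{n+1}}$ and Lemma 2(c) give
$$t_n-t_{n+1}\le \ell_{n+1}/f(\ell_n)\le A^2d_n^2 .$$

If $d_n>\rho_n$, then $\rho_{n-1}<2d_n$. The function $(u-\ell_{n-1})_+$ is subcaloric and is at most $\ell_{n+1}\mathbf 1_{B_{2d_n}}$ at time $t_{n+1}$. Evaluating it at $(0,t_n)$ gives
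$$\ell_n-\ell_{n-1}\le\ell_{n+1}|B_{2d_n}|\,\big(4\pi(t_n-t_{n+1})\big)^{-N/2}.$$

In both cases $t_n-t_{n+1}\le\Lambda d_n^2$ with $\Lambda=\Lambda(N)$. Hence $t_1\le\Lambda(\sum d_n)^2<\Lambda r^2$, and $u\le A\ell$ for $t\ge\Lambda r^2$. Let $\ell\downarrow L(r)$. ∎

Let
$$m(r)=k-\iint_{\Gamma_r}f(u)$$
be the mass not absorbed in $\Gamma_r$. It is nonincreasing, and $m(0+)=k$.

**Lemma 4.** *We have $m\ge0$ and*
$$m(2r)\le Cr^{-2}\iint_{\Gamma_{2r}\setminus\Gamma_r}u\le Cr^NL(r), \tag{4}$$
$$r^NL(2r)\le Cm(r). \tag{5}$$
*There is $C_0=C_0(N)\geq1$ such that*
$$r^NL(r)\le C_0\,\rho^NL(\rho)\qquad(0<\rho\le r). \tag{6}$$
*If $L(r)>0$, the supremum defining it is attained at a time $t\le Cr^2$.*

*Proof.* Choose $\zeta\in C_c^\infty(B_{2r}\times(-\infty,4\Lambda r^2))$ with $0\le\zeta\le1$, $\zeta=1$ on $\overline\Gamma_r$ and $|\partial_t\zeta+\Delta\zeta|\le Cr^{-2}$. Then
$$m(2r)\le k-\iint f(u)\zeta=-\iint u\,(\partial_t\zeta+\Delta\zeta).$$
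Together with Lemma 3, this gives (4).

Next let $w=kE-E*(f(u)\mathbf 1_{\Gamma_r})$. Then $w\ge u\ge0$, and $w$ is caloric in $\mathbb R^{N+1}\setminus\overline\Gamma_r$. For $t>\Lambda r^2$ it evolves by the heat semigroup and has integral $m(r)$. So $m(r)\ge0$, and
$$u\le w\le Cm(r)\,t^{-N/2}\qquad(t\ge2\Lambda r^2). \tag{7}$$
If $|x|=2r$, Harnack's inequality in $B_r(x)\times\mathbb R$ gives $w(x,t)\le Cw(x,t+2\Lambda r^2)$. With (7), this proves (5).

For $r\le4\rho$, (6) follows from monotonicity. For $r>4\rho$,
$$r^NL(r)\le Cm(r/2)\le Cm(2\rho)\le C\rho^NL(\rho).$$

Finally, (7) at radius $2r$ and (4) give $u\le CL(r)(r^2/t)^{N/2}$ for $t\ge8\Lambda r^2$. This proves the last assertion. ∎

The main estimate says that, up to constants, $L$ satisfies the integral equation of radial solutions in dimension $N+2$. For $\rho\geq r$ put
$$G(r,\rho)=(r^{-N}-\rho^{-N})\rho^{N+1}.$$

**Proposition 5.** *For $0<r\le R$,*
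$$L(r)\le C\left[\frac{R^NL(R)+R^{N+2}f(AL(R))}{r^N}+\int_r^RG(r,\rho)f(AL(\rho))\,d\rho\right], \tag{8}$$
$$L(r)\ge c\left[\frac{R^NL(R)}{r^N}+\int_r^RG(r,\rho)f(cL(\rho))\,d\rho\right]. \tag{9}$$

*Proof of (8).* Let $\bar r=\min(4r,R)$. Suppose first that $L(r)>AL(\bar r)$. Choose $d\in(0,\bar r-r)$ with $L(r+d)=L(r)/A$. By Lemma 2(c),
$$L(r)\le Ad^2f(L(r))\le2A\int_r^{r+d}(\rho-r)f(AL(\rho))\,d\rho .$$
Since $G(r,\rho)\ge\rho-r$, (8) follows.

Suppose now that $L(r)\le AL(\bar r)$. If $\bar r=R$, (8) is immediate. Otherwise $4r<R$, and (5), (4) and Lemma 3 give
$$r^NL(r)\le Cm(2r)=Cm(2R)+C\iint_{\Gamma_{2R}\setminus\Gamma_{2r}}f(u)\le CR^NL(R)+C\int_{2r}^{2R}\rho^{N+1}f(AL(\rho))\,d\rho .$$
The integral over $(R,2R)$ is at most $CR^{N+2}f(AL(R))$. On $(2r,R)$ we have $\rho^{N+1}\le2r^NG(r,\rho)$. This proves (8).

*Proof of (9).* We first show that
$$m(\rho/4)-m(2\rho)\ge c\rho^{N+2}f(cL(\rho))\qquad(\rho>0). \tag{10}$$
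We may assume $L(\rho)>0$. If $m(2\rho)\le\frac12m(\rho/4)$, then by (5) and Lemma 2(a) the left side is at least
$$c\rho^NL(\rho/2)\ge c\rho^{N+2}f(L(\rho))/8 .$$

Otherwise $m(2\rho)\ge c\rho^NL(\rho)$ by (5). By (4), the mean of $u$ over $\Gamma_{2\rho}\setminus\Gamma_\rho$ is then at least $c_1L(\rho)$, with $c_1=c_1(N)>0$. On this set $u\le AL(\rho)$. So $u\ge c_1L(\rho)/2$ on a fraction at least $c_1/(2A)$ of it. Integrating $f(u)$ over that part gives (10).

If $8r<R$, integrate (10) against $d\rho/\rho$. Using $m\geq0$ and (4), we get
$$\int_{8r}^R\rho^{N+1}f(cL(\rho))\,d\rho\le C\int_{2r}^{16r}m(\rho)\frac{d\rho}{\rho}\le Cm(2r)\le Cr^NL(r).$$
Since $G\le r^{-N}\rho^{N+1}$, this controls the part $\rho>8r$ of the integral in (9). For $\rho\le8r$ we have $G\le C(\rho-r)$, and Lemma 2(a) applies. The first term in (9) is controlled by (6). ∎

## 4. Proof of Theorem 1

Put $L_\infty=\lim_{k\to\infty}L_k$. Dilating the variable $s$ shows that, for any $\theta>0$, condition (S) is unchanged if its equation is replaced by
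$$W''=\theta s^{-2-2/N}f(W). \tag{11}$$
Given $R>0$, let $s_0=R^{-N}$ and
$$\mathcal V[Y](s)=\int_{s_0}^s(s-\sigma)\sigma^{-2-2/N}f(Y(\sigma))\,d\sigma .$$
The substitution $s=r^{-N}$, $\sigma=\rho^{-N}$ turns $\int_r^RG(r,\rho)f(Y(\rho^{-N}))\,d\rho$ into $N^{-1}\mathcal V[Y](s)$.

Since $f$ is nondecreasing, considering a first point of contact gives the following rule for continuous $Y_1,Y_2$ on $[s_0,\infty)$:
$$Y_1\le b_1s+\theta\mathcal V[Y_1],\quad Y_2\ge b_2s+\theta\mathcal V[Y_2],\quad b_1<b_2\quad\Longrightarrow\quad Y_1<Y_2. \tag{12}$$
Also, Lemma 2(b) gives $r\le\int_{L_k(r)}^\infty(2F)^{-1/2}$ whenever $L_k(r)>0$. Hence
$$\text{(KO)}\ \Longrightarrow\ L_\infty(r)<\infty\text{ for all }r>0. \tag{13}$$

**Step 1: if (S) holds, then $L_\infty$ is finite everywhere.** Suppose first that the solution in (S) has $s_1<\infty$. It then blows up at $s_1$ and satisfies
$$(W')^2\le W'(s_0)^2+2s_0^{-2-2/N}F(W).$$
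So (KO) holds, and (13) applies.

Suppose instead that $s_1=\infty$. Take $c$ from (9) and $\theta=c^2/N$. For every small $R$, equation (11) has a positive increasing solution on $[s_0,\infty)$, $s_0=R^{-N}$, with $W/s$ unbounded. It satisfies
$$W\le bs+\theta\mathcal V[W],\qquad b=W(s_0)/s_0+W'(s_0).$$
By (9), the function $Y(s)=cL_k(s^{-1/N})$ satisfies
$$Y\ge c^2R^NL_k(R)\,s+\theta\mathcal V[Y].$$
Since $Y\le Cks$, we cannot have $Y>W$ everywhere. By (12), $c^2R^NL_k(R)\le b$ for all $k$. So $L_\infty(R)$ is finite for small $R$, and hence for all $R$.

**Step 2: if (S) fails, then $L_\infty\equiv\infty$.** Suppose $L_\infty(R)<\infty$ for some $R$. By (8), the functions $Y_k(s)=AL_k(s^{-1/N})$ satisfy $Y_k\le bs+\theta\mathcal V[Y_k]$, with $b,\theta>0$ independent of $k$.

Let $W$ be a maximally extended solution of (11) with $W(s_0)=(b+1)s_0$ and $W'(s_0)=b+1$. As (S) fails, $W/s$ is bounded for $s\geq s_0$. Hence $W$ is defined on $[s_0,\infty)$, and (12) gives $Y_k<W$. Letting $r\to0$ in (4), we obtain
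$$k\le C\sup_{s\geq s_0} W(s)/s$$
for every $k$, which is absurd.

**Step 3: if $L_\infty$ is finite everywhere, then $U$ is the minimal VSS.** By Lemma 3, the $u_k$ are locally uniformly bounded in $\mathbb R^{N+1}\setminus\{0\}$. So $U$ is a continuous solution there, and it vanishes for $t\le0$. Moreover $\liminf_{t\to0}\int_{B_r}U(\cdot,t)\ge k$ for all $k$ and $r$. Minimality follows from (2).

**Step 4: if $L_\infty\equiv\infty$, then $U=\phi_\infty$.** By (13) and (3), $\sum_{j\geq0}a_j=\infty$. Fix $n\geq0$ and $R,\delta>0$, and put $d_j=\min(\delta,a_j/\sqrt A)$. Then $\sum_{j\geq0} d_j=\infty$, so there is $J>n$ with
$$R\le\sum_{j=n+1}^Jd_j\le R+\delta .$$

Choose $k$ with $L_k(\delta)\ge y_J$. By Lemma 4, $u_k\ge y_J$ on $\overline B_\delta$ at some time not exceeding $C\delta^2$. Apply Lemma 1 successively with $(y,d)=(y_j,d_j)$ for $j=J,J-1,\dots,n+1$. This gives
$$u_k(\cdot,t_\delta)\ge y_n\text{ on }B_R\qquad\text{for some }t_\delta\le C\delta^2+\delta(R+\delta).$$

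Let $v$ be the bounded solution with datum $y_n\mathbf 1_{B_R}$. Then $U(x,t)\ge v(x,t-t_\delta)$ for $t>t_\delta$, and letting $\delta\to0$ gives $U\ge v$. Since $\phi_{y_n}-v$ is nonnegative and subcaloric,
$$U\geq v\ge\phi_{y_n}-y_ne^{t\Delta}\mathbf 1_{B_R^c}.$$
Letting $R\to\infty$ and then $n\to\infty$ gives $U\ge\phi_\infty$. The reverse inequality was noted in Section 2.

Finally, $\phi_\infty(0+)=\infty$, so (2) excludes any VSS. ∎

## 5. Proof of Theorem 2, part 1

Write $h(s)=f(s)/s$. Since $h$ is nondecreasing, $a_n=h(y_n)^{-1/2}$ is nonincreasing. From now on, constants may depend on $f$.

**Lemma 6.** *Under the hypotheses of Theorem 2 there are $c_*>0$ and infinitely many $n\geq0$ with the following property. For every $J\ge n$ there are $k>0$ and a compact interval $I\subset(0,\infty)$ such that*
$$u_k\ge y_{n-1}\ \text{ on }\overline B_r\times I,\qquad r=c_*\sum_{j=n}^Ja_j,\qquad |I|=c_*\sum_{j=n}^Ja_j^2 .$$

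*Proof.* Fix $p\in(q,1+2/N)$. Call an integer $i\ge0$ *good* if
$$h(y_j)\le A^{(p-1)(j-i)}h(y_i)\quad\text{for all }j\ge i,$$
and let $\mathcal G$ be the set of good integers.

*Good integers have positive density.* Put $b_j=\log_Ah(y_j)-(p-1)j$. Then $b_j\le C-(p-q)j$ and $b_j-b_{j+1}\le p-1$. Let $\bar b_i=\max_{j\ge i}b_j$. If $i$ is not good, then $\bar b_i=\bar b_{i+1}$. If $i$ is good, then $\bar b_i=b_i$, so $\bar b_i-\bar b_{i+1}\le p-1$. Summing,
$$(p-1)\,\#(\mathcal G\cap[0,n))\ge\bar b_0-\bar b_n\ge(p-q)n-C .$$

With $\delta=\frac{p-q}{2(p-1)}$, the sequence $\#(\mathcal G\cap[0,n))-\delta n$ therefore tends to infinity. So infinitely many of its terms are no larger than any later term. For each such $n$,
$$\#(\mathcal G\cap[n,j))\ge\delta(j-n)\quad\text{for all }j\ge n .$$
In particular, $n$ is good. Since $a_j$ is nonincreasing, summation by parts gives
$$\sum_{j\in\mathcal G\cap[n,J]}a_j^\nu\ \ge\ \delta\sum_{j=n}^Ja_j^\nu\qquad(\nu=1,2;\ J\ge n). \tag{14}$$

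*One cylinder at each good level.* As in [NV1], the bound $u_k\le k(4\pi t)^{-N/2}$ and linear comparison give
$$u_k\ge kE\,\exp\Big(-\int_0^th\big(k(4\pi\tau)^{-N/2}\big)\,d\tau\Big).$$
Choose $K=K(N)$ with $KE\ge e$ on $\overline B_2\times[1,3]$. If $i$ is good, then
$$h(s)\le h(y_i)\big(1+(As/y_i)^{p-1}\big)\quad\text{for all }s>0.$$
Take $d_i=\eta a_i$ and $k=Ky_id_i^N$. Then
$$\int_0^{3d_i^2}h\big(k(4\pi\tau)^{-N/2}\big)\,d\tau\le\eta^2\int_0^3\Big(1+\big(AK(4\pi\tau)^{-N/2}\big)^{p-1}\Big)d\tau .$$
The last integral is finite because $p<1+2/N$. Fix $\eta\in(0,A^{-1/2}]$ so that the right side is at most $1$. For this $k$,
$$u_k\ge y_i\quad\text{on }\overline B_{2d_i}\times[d_i^2,3d_i^2]. \tag{15}$$

*Adding the cylinders.* Put $d_j=0$ for $j\notin\mathcal G$. Fix $J$, and let
$$r_i=\sum_{j=i}^Jd_j,\qquad \tau_i=\frac12\sum_{j=i}^Jd_j^2.$$
We claim that for each good $i\le J$, some $u_k$ is at least $y_{i-1}$ on a cylinder $\overline B_{r_i}\times I$ with $|I|=\tau_i$. We use downward induction.

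If $r_{i+1}\le d_i$, then $r_i\le2d_i$ and $\tau_i\le r_i^2/2\le2d_i^2$, so (15) suffices. This case includes the largest good $i\le J$.

Otherwise the next good integer provides $u_k\ge y_i$ on $\overline B_{r_{i+1}}\times[t',t'']$, with $t''-t'=\tau_{i+1}$. Apply Lemma 1 with $d=d_i$ at every time in $[t',t'']$. It gives $u_k\ge y_{i-1}$ on
$$\overline B_{r_i}\times[t'+d_i^2/2,\ t''+d_i^2],$$
as claimed.

The claim for $i=n$, together with (14), proves the lemma with $c_*=\delta\eta^2/2$. ∎

If (KO) fails, let $J\to\infty$ and then $n\to\infty$ in Lemma 6. This gives $L_\infty\equiv\infty$, so (S) fails by Step 1 of Section 4. If (KO) holds, then (S) holds by (13) and Step 2. This proves part 1. ∎

## 6. Proof of Theorem 2, part 2

We first prove a bound of Keller–Osserman type whose dimensions match those in Lemma 6. Under (KO), put
$$\kappa=(2N+1)A,\qquad R_n=\kappa\sum_{j\ge n}a_j,\qquad T_n=\kappa\sum_{j\ge n}a_j^2\qquad(n\in\mathbb Z).$$

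**Lemma 7.** *Assume only (H) and (KO). Let $\Sigma$ be closed, and let $z\ge0$ be a subsolution in $\mathbb R^{N+1}\setminus(\Sigma\times\{0\})$. Then*
$$\{z>y_n\}\subset(\Sigma+\overline B_{R_n})\times[0,T_n]\qquad(n\in\mathbb Z).$$
*In particular, a nonnegative subsolution in all of $\mathbb R^{N+1}$ is zero.*

*Proof.* Suppose $z(x_n,t_n)>y_n$ at a point outside the set on the right. Then the compact cylinder $\overline B_{R_n}(x_n)\times[t_n-T_n,t_n]$ lies in the domain of $z$.

Given $(x_j,t_j)$ with $z(x_j,t_j)>y_j$, let $\chi=|x-x_j|^2+t_j-t$. The function
$$y_j+\frac{f(y_j)}{2N+1}\,\chi$$
is a supersolution for $t\le t_j$, and it exceeds $y_{j+1}$ where $\chi=\kappa a_j^2$. By comparison in $\{t\le t_j,\ \chi\le\kappa a_j^2\}$, this set contains a point $(x_{j+1},t_{j+1})$ at which $z>y_{j+1}$.

By the definitions of $R_n$ and $T_n$, all these sets stay in the compact cylinder. So $z$ is unbounded there, a contradiction.

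For the last assertion, take $\Sigma=\emptyset$ and let $n\to-\infty$. ∎

Now assume the hypotheses of part 2. Convexity gives $f(a+b)\ge f(a)+f(b)$ and $f(\lambda a)\ge\lambda f(a)$ for $a,b\geq0$ and $\lambda\ge1$. Hence nonnegative supersolutions may be added, and multiplied by constants $\lambda\ge1$. Also, if $z$ is a subsolution and $Z\ge0$ is a supersolution, then $(z-Z)_+$ is a subsolution.

Let $u,v$ be solutions with the same trace $(\Sigma,\mu)$. Put $z=(u-v)_+$ in $Q$, and $z=0$ for $t\le0$.

**Step 1: $z$ is a continuous subsolution off $\Sigma\times\{0\}$.** For $\psi\in C_c^\infty(\mathbb R^N)$ and $0<\tau<t$,
$$\int u(\cdot,t)\psi-\int u(\cdot,\tau)\psi=\int_\tau^t\!\!\int\big(u\Delta\psi-f(u)\psi\big). \tag{16}$$
By the definition of the trace and (16), both $u$ and $f(u)$ are locally integrable in $\Sigma^c\times[0,\infty)$. The same holds for $v$.

The two initial measures cancel. So $u-v$, extended by zero, satisfies
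$$(\partial_t-\Delta)(u-v)=f(v)-f(u)\quad\text{in }\Sigma^c\times\mathbb R.$$
By Kato's inequality, $z$ is subcaloric there. If $\overline B_{2\rho}(x)\subset\Sigma^c$, the local maximum estimate gives
$$\sup_{B_\rho(x)\times(0,t)}z\le C\rho^{-N-2}\int_0^t\!\!\int_{B_{2\rho}(x)}z\ \longrightarrow\ 0\qquad(t\to0).$$
Thus $z$ is continuous across $\Sigma^c\times\{0\}$. It is a subsolution on both sides of this set, and hence across it.

**Step 2: $z\le Mv$, where $M$ depends only on $f$ and $N$.** If $\Sigma=\emptyset$, then $z=0$ by Lemma 7. Assume $\Sigma\neq\emptyset$.

Apply Lemma 6 with $J$ large, and put $c=c_*/(2\kappa)$. For infinitely many $n$ we obtain a compact interval $I_n\subset(0,\infty)$ of length $cT_n$ such that $U\ge y_{n-1}$ on $\overline B_{cR_n}\times I_n$. Since $U\le\phi_\infty<\infty$, we have $\max I_n\to0$.

Define
$$\tilde v=\min\Big(v,\ \frac{y_{n-1}\,t}{\min I_n}\Big)\ \text{ for }t>0,\qquad \tilde v=0\ \text{ for }t\le0 .$$
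This is a continuous supersolution in $\mathbb R^{N+1}$. By (2), $\tilde v\ge y_{n-1}$ on $(\Sigma+\overline B_{cR_n})\times I_n$.

Cover $\overline B_{2R_n}\times[0,2T_n]$ by translates $X_i+(\overline B_{cR_n}\times I_n)$, $1\le i\le K'$, each of which meets it. The number $K'$ can be chosen depending only on $c$ and $N$. The vectors $X_i\in\mathbb R^{N+1}$ tend to $0$ as $n\to\infty$. The supersolution
$$Z=A\sum_{i=1}^{K'}\tilde v(\cdot-X_i)$$
is at least $y_n$ on $(\Sigma+\overline B_{2R_n})\times[0,2T_n]$.

Let $D=(\Sigma+\overline B_{R_n})\times[0,T_n]$. By Lemma 7, $z\le y_n$ off $D$. Therefore $(z-Z)_+$ vanishes on $\Omega\setminus D$, where
$$\Omega=(\Sigma+B_{2R_n})\times(-\infty,2T_n)$$
is an open neighbourhood of the closed set $D$. Redefining $(z-Z)_+$ to be zero on $D$ thus produces a subsolution in all of $\mathbb R^{N+1}$. By Lemma 7 it vanishes.

So $z\le Z$ for $t>T_n$. Letting $n\to\infty$ at a fixed point of $Q$ gives $z\le Mv$ with $M=AK'$.

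**Step 3: conclusion.** We use a variant of the convexity argument of Marcus and Véron. Let $\epsilon=1/(2M)$ and
$$v^*=v-\epsilon z=\min\big(v,\ (1+\epsilon)v-\epsilon u\big).$$
By Step 2, $v/2\le v^*\le v$. By convexity,
$$f\big((1+\epsilon)v-\epsilon u\big)\ge(1+\epsilon)f(v)-\epsilon f(u),$$
so $v^*$ is a supersolution. Also $v/2$ is a subsolution.

Let $w_\tau$ solve (1) in $B_{1/\tau}\times(\tau,\infty)$ with parabolic boundary values $v^*$. Then $v/2\le w_\tau\le v^*$. Along a sequence $\tau\to0$, the $w_\tau$ converge to a solution $v_1$ in $Q$ with
$$v/2\le v_1\le v^*.$$

For $\psi\in C_c^\infty(\Sigma^c)$ and small $\tau$, identity (16) for $w_\tau$ gives
$$\Big|\int w_\tau(\cdot,t)\psi-\int v^*(\cdot,\tau)\psi\Big|\le\int_0^t\!\!\int\big(v|\Delta\psi|+f(v)|\psi|\big).$$
By Step 1, $\int v^*(\cdot,\tau)\psi\to\int\psi\,d\mu$. Letting $\tau\to0$ and then $t\to0$ shows that $v_1$ has initial measure $\mu$ on $\Sigma^c$. Since $v_1\ge v/2$, its trace is $(\Sigma,\mu)$.

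The constant $M$ does not depend on the pair of solutions. We can therefore repeat the construction with $(u,v_1)$, and so on. This gives solutions $v_j\ge0$ with
$$v_{j+1}\le v_j-\epsilon(u-v_j)_+ .$$
At a point where $u>v$ we would have $u\geq u-v_j\ge(1+\epsilon)^j(u-v)$ for all $j$, which is impossible. Hence $u\le v$, and by symmetry $u=v$. ∎

## 7. Proof of Theorem 3

The derivative of $f$ will alternate between nearly critical powers and long constant stretches.

### Construction

Start with $M_1=1$ and $\epsilon_1=1/N$. Given $M_j$, $\epsilon_j$ and a number $P_j>M_j$ to be chosen, put
$$\gamma_j=\frac2N-\epsilon_j,\qquad \lambda_j=P_j^{-\gamma_j/2},\qquad \rho_j=6N\,M_j^{-\gamma_j/2},\qquad r_j=\frac{2^{-j}}{\sqrt A\,\ln A}.$$
Let $D_j=2^{-j}$ in case (a), $D_j=1$ in case (b), and $D_j=1/\lambda_j$ in case (c). Define
$$M_{j+1}=P_j\,e^{D_j/\lambda_j},\qquad \epsilon_{j+1}=\min\Big(\frac{\epsilon_j}2,\ \frac{M_j^{-1/N}}{2D_j}\Big).$$
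The exponents $\gamma_j$ increase and lie in $[1/N,2/N)$.

Let $C_1=C_0(6N)^N$, with $C_0$ from (6). This constant does not depend on $f$. Choose $P_j\ge4M_j$ so large that
$$\lambda_j\ln P_j\le D_j,\qquad \lambda_j(1+2\ln C_1)\le M_j^{-1/N}, \tag{17}$$
$$\rho_{j+1}\le\lambda_j\le r_{j+1},\qquad P_jr_j^N\ge j, \tag{18}$$
$$M_{j+1}^{-\epsilon_{j+1}}\le2^{-j}\epsilon_{j+1}. \tag{19}$$

Such a choice is possible. As $P_j\to\infty$, $\lambda_j$ decays like a power of $P_j$, while $M_{j+1}$ grows faster than any power. This gives (17) and (18).

In cases (a) and (b), $\epsilon_{j+1}$ does not depend on $P_j$. So (19) holds for large $P_j$, and we may also require $\omega\le\epsilon_{j+1}$ on $[P_j,\infty)$. In case (c), for large $P_j$ we have $\epsilon_{j+1}=c_j\lambda_j$ with $c_j=M_j^{-1/N}/2$. Then $M_{j+1}^{-\epsilon_{j+1}}\le e^{-c_j/\lambda_j}$, which gives (19).

Define
$$g(s)=s^{\gamma_1}\ \text{ on }[0,1),\qquad g(s)=\min(s,P_j)^{\gamma_j}\ \text{ on }[M_j,M_{j+1}),\qquad f(s)=\int_0^sg .$$
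The function $g$ is nondecreasing, strictly increasing near $0$, and unbounded, with $g(0)=0$. So $f$ satisfies (C1) and (C2).

On $[M_j,M_{j+1})$ we have $f(s)\le s^{1+2/N-\epsilon_j}$. This gives the stated growth bound in cases (a) and (b). It also gives (H), since $\sum M_j^{-\epsilon_j}/\epsilon_j<\infty$ by (19).

Monotonicity of $g$ yields
$$f(s)\le sg(s)\le f(2s),\qquad 2F(s)\le s^2g(s)\le2F(2s). \tag{20}$$
So (KO) and (O) are equivalent to the convergence of $\int^\infty ds/(s\sqrt g)$ and $\int^\infty ds/(sg)$, respectively. The intervals $[M_j,P_j]$ make a finite total contribution to both. The interval $[P_j,M_{j+1}]$ contributes $D_j$ to the first and $\lambda_jD_j$ to the second. Hence (KO) and (O) hold or fail as stated.

### The limit $U$ is a VSS

We claim that
$$L_k(\rho_j)\le2M_j\qquad\text{for all }j\text{ and }k. \tag{21}$$
Fix $k$. We have $L_k(\rho_j)\le Ck\rho_j^{-N}\le CkM_j^{1-N\epsilon_j/2}$, and $M_j^{\epsilon_j}\to\infty$ by (19). So (21) holds for large $j$.

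Suppose it holds for $j+1$. By (6), (18) and $\lambda_j^{-N}\le P_j$,
$$L_k(\lambda_j)\le2C_0M_{j+1}(\rho_{j+1}/\lambda_j)^N\le2Y,\qquad Y:=C_1P_jM_{j+1}^{N\epsilon_{j+1}/2}.$$
By Lemma 2(b) and (20), $L_k(r)\le2M_j$ at the radius
$$r=\lambda_j+2\int_{M_j}^Y\frac{ds}{s\sqrt{g(s)}}.$$
Splitting the integral at $P_j$ gives
$$r\le4NM_j^{-\gamma_j/2}+\lambda_j(1+2\ln C_1)+N\epsilon_{j+1}\lambda_j\ln M_{j+1}.$$
By (17), $\lambda_j\ln M_{j+1}\le2D_j$. The last two terms therefore add up to at most
$$(1+N)M_j^{-1/N}\le(1+N)M_j^{-\gamma_j/2}.$$
Thus $r\le\rho_j$, and (21) follows by downward induction.

Since $\rho_j\to0$, the function $L_\infty$ is finite everywhere. By Step 3 of Section 4, $U$ is a VSS. This completes cases (b) and (c).

### A second VSS in case (a)

Let $v_J$ be the bounded solution with a continuous nonnegative datum that is supported in $\overline B_{r_J}$ and equals $M_{J+1}$ on $\overline B_{r_{J+1}}$.

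Suppose that $v_J\ge M_{j+1}$ on $\overline B_{r_{j+1}}$ at some time. Put $d=\lambda_j/\sqrt A\le r_{j+1}$. For $y\le M_{j+1}$ we have $f(y)\le\lambda_j^{-2}y$, that is, $Ad^2f(y)\le y$. So we may apply Lemma 1 a total of $n=\lfloor D_j/(\lambda_j\ln A)\rfloor$ times. At the resulting time,
$$v_J\ge M_{j+1}A^{-n}\ge P_j$$
on a closed ball of radius at least $(n+1)d\ge r_j$.

Since $P_j\ge M_j$, downward induction gives times $t_{j,J}$, for $j\le J$, such that
$$v_J(\cdot,t_{j,J})\ge P_j\quad\text{on }\overline B_{r_j}.$$
As $v_J\le\phi_\infty$, we have $t_{j,J}\le\int_{P_j}^\infty ds/f(s)$.

Extend $v_J$ by zero to $t<0$, and apply Lemma 7 with $\Sigma=\overline B_{r_J}$. It follows that a subsequence converges locally uniformly in $\mathbb R^{N+1}\setminus\{0\}$ to a solution $v$ that vanishes for $t\le0$. Passing to the limit, we find times $t_j\to0$ with
$$v(\cdot,t_j)\ge P_j\quad\text{on }\overline B_{r_j}\setminus\{0\}. \tag{22}$$
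In particular, $t_j>0$.

Given $r>0$, take $\psi\in C_c^\infty(B_r)$ with $0\le\psi\le1$ and $\psi=1$ near $0$. Then $v\Delta\psi$ is bounded for $t\le1$. For large $j$ and $0<t<t_j$, (16), (22) and (18) give
$$\int_{B_r}v(\cdot,t)\ge\int v(\cdot,t_j)\psi-C_\psi t_j\ge|B_1|\,j-C_\psi t_j .$$
Hence $v$ is a VSS.

For $j\ge2$ we have $\rho_j\le r_j$ by (18). So (21) gives $U\le2M_j<P_j$ on $\{|x|=r_j\}$. By (22), $v\ne U$. ∎
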